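\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{case}[theorem]{Case}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rat}{\dashrightarrow}

\title{Birational geometry of rational quintic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

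Two subvarieties of $\P^n$ are Cremona equivalent (CE) when a birational self-map of $\P^n$ carries one of them birationally onto the other. In codimension at least two this relation coincides with birationality \cite{MP09}. For hypersurfaces it is strictly finer, and the first problem is to decide which rational hypersurfaces are CE to a hyperplane. The answer is known for plane curves, see \cite{CC} and \cite{MP12}, and Cremona equivalence of cones is treated in \cite{Me13}.

For surfaces in $\P^3$, Mella and Polastri \cite{MP12} gave a criterion in terms of thresholds of birational models. Mella simplified it in \cite{Me20} and proved that every rational quartic is CE to a plane. He noted that the corresponding statement fails from degree $8$ on, and left the degrees $5$, $6$ and $7$ open. In \cite{Me21} he went on to treat irrational quartics. Both papers depend on the classification of singular quartic surfaces.

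Some rational quintics are classically known to be Cremona transforms of cubics or quartics, see \cite{Hu} and \cite[\S1]{EPS}. The quintic case as a whole is recorded as open in \cite{Me25}, the obstacle being that the classification of rational quintics is incomplete. The same paper asserts that a general rational scroll of degree $6$ is not CE to a plane. In Example~\ref{ex:scroll} we show that this scroll is in fact CE to a plane, so a different surface is needed in degree $6$.

Our main result settles all degrees.

\begin{Th}\label{th:1}
Let $d$ be a positive integer. Every irreducible and reduced rational surface of degree $d$ in $\P^3$ is Cremona equivalent to a plane if and only if $d\leq5$.
\end{Th}

The positive half holds for all birationally ruled surfaces, again with no assumption on the singularities.

\begin{Th}\label{th:2}
Let $S\subset\P^3$ be an irreducible and reduced surface of degree at most $5$, birational to $B\times\P^1$ for a curve $B$. Then $S$ is Cremona equivalent to the cone over any plane model of $B$. In particular, two such surfaces are Cremona equivalent if and only if they are birational.
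\end{Th}

The proof uses neither the threshold criterion nor a classification of quartics or quintics. We first show that a ruled surface of arbitrary degree $d$ is CE to a cone as soon as it has a point of multiplicity at least $d-2$ or a line of multiplicity at least $d-3$ (Corollary~\ref{cor:mult}). This rests on the classification of plane involutions and on the geometry of genus one fibrations, and it already contains the quartic theorem. Non normal quintics are then handled through their double curve. A numerical argument shows that a normal ruled quintic with only double points has a tacnode. From the tacnode we pass to $\P(1,1,1,2)$, by the map used for quartics in \cite[Example 4.3]{MP12} and \cite{Me20}. There the same numerical argument produces a second bad singular point, which is enough to conclude.

In degrees $6$ and $7$ the counterexamples come from the sextics with ten triple points found by Endra\ss, Persson and Stevens \cite{EPS}, \cite{St}.

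\section{Preliminaries}

The ground field is $\C$. Surfaces are irreducible and reduced, and \emph{ruled} means birational to the product of a curve and $\P^1$. We write $k=\C(t)$.

\begin{definition}
A \emph{pair} $(T,S)$ consists of an irreducible threefold $T$ and a surface $S\subset T$ not contained in $\Sing(T)$. A pair $(T',S')$ is a \emph{model} of $(T,S)$ if there is a birational map $T\rat T'$ that is an isomorphism at the generic point of $S$ and maps $S$ to $S'$. Equivalently, some $\C$-isomorphism $\C(T)\cong\C(T')$ identifies the valuations $\operatorname{ord}_S$ and $\operatorname{ord}_{S'}$. Two surfaces $S,S'\subset\P^3$ are \emph{Cremona equivalent} if $(\P^3,S')$ is a model of $(\P^3,S)$.
\end{definition}

\begin{definition}
A pair is \emph{conical} if it has a model $(\A^3,\{f(u,v)=0\})$, where $u,v,w$ are coordinates on $\A^3$. When the threefold is clear, we simply say that $S$ is conical.
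\end{definition}

The closure of $\{f(u,v)=0\}$ in $\P^3$ is a cone, and we use the following result on cones.

\begin{theorem}[\cite{Me13}]\label{th:cones}
Two cones in $\P^3$ over birational irreducible plane curves are Cremona equivalent.
\end{theorem}

Thus Theorem~\ref{th:2} amounts to saying that ruled surfaces of degree at most $5$ are conical. In particular a rational surface in $\P^3$ is conical if and only if it is CE to a plane.

\begin{remark}\label{rem:models}
We produce models in three ways.
\begin{enumerate}
\item Suppose that $\C(T)=\C(u,v)(w)$ and that $\operatorname{ord}_S$ is trivial on $\C(u,v)$, with $[\C(S):\C(u,v)]=e$. After replacing $w$ by $1/w$ if necessary, $\operatorname{ord}_S$ is defined by an irreducible polynomial of degree $e$ in $w$. So there is a model $(\A^3,\{P=0\})$ with $\deg_wP=e$.
\item Suppose that $S\subset\P^3$ has degree $d$ and a point of multiplicity $m$. Placing this point at infinity on the $w$-axis gives a model $(\A^3,\{P=0\})$ with $\deg_wP=d-m$.
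\item An integral curve $C\subset\P^2_k$ has a closure $S\subset\P^1\times\P^2$. We denote this pair by $(\P^2_k,C)$. If $C$ has degree $e$ and a $k$-point of multiplicity $m$, then as in (2) there is a model with $\deg_wP=e-m$. If a surface $S\subset\P^3$ of degree $d\geq 2$ has multiplicity $m\geq0$ along a line, the pencil of planes through the line gives a model $(\P^2_k,C)$ with $\deg C=d-m$.
\end{enumerate}
\end{remark}

We start with the elementary cases.

\begin{lemma}\label{lem:easy}
The following pairs are conical:
\begin{enumerate}
\item[(a)] $(\A^3,\{P=0\})$ with $\deg_wP\leq1$;
\item[(b)] $(T,S)$, if there is a map $T\rat Z$ onto a rational surface which is birational on $S$ and whose general fibre is an irreducible rational curve;
\item[(c)] $(\P^2_k,C)$ with $\deg C\leq2$;
\item[(d)] $(\P^3,S)$ with $\deg S\leq3$;
\item[(e)] the blow up of an irreducible curve $\Gamma\subset\A^3$, with the exceptional divisor that dominates $\Gamma$.
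\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\deg_wP=0$ this is the definition. Otherwise $(u,v,w)\mapsto(u,v,P)$ is birational and maps the surface birationally to a plane.

(b) The smooth model of the generic fibre is a conic over $\C(Z)$, and $S$ gives a rational point on it. Apply Remark~\ref{rem:models}(1) and (a).

(c) By Tsen's theorem $C$ has a $k$-point. Apply Remark~\ref{rem:models}(3) and (a).

(d) Every quadric or cubic surface contains a line, so (c) applies.

(e) In general linear coordinates $\Gamma$ projects birationally onto a plane curve $f(u,v)=0$. At its generic point $\Gamma$ is defined by $f=w-g=0$, for some $g\in\C(u,v)$. In the coordinates $u,v,(w-g)/f$ the exceptional divisor is $f=0$.
\end{proof}

\begin{lemma}\label{lem:six}
Let $C\subset\P^2_k$ be geometrically integral of degree $e\geq4$. Let $p_1,\dots,p_6$ be distinct geometric points such that $p_1$ and the set $\{p_2,\dots,p_6\}$ are defined over $k$. Put $m_i=\mult_{p_i}C$. If
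\[
3e-2m_1-m_2-\dots-m_6\leq1,
\]
then $(\P^2_k,C)$ is conical.
\end{lemma}

\begin{proof}
The cubic forms singular at $p_1$ and vanishing at $p_2,\dots,p_6$ form a $k$-vector space of dimension at least $10-3-5=2$. Let $s$ be the ratio of two independent ones. Since $e>3$, the function $s$ is not constant on $C$. By B\'ezout's theorem it has degree one on $C$. Hence the map $(t,s)\colon\P^1\times\P^2\rat\A^2$ is birational on the closure of $C$. This map has a rational section, so its general fibre is irreducible. The fibre is a component of a singular plane cubic, so it is rational. Now apply Lemma~\ref{lem:easy}(b).
\end{proof}

The next lemma is our substitute for a classification of singularities.

\begin{definition}
Let $p$ be a double point of a surface in a smooth threefold, with local equation $G=G_2+G_3+\cdots$, where $G_i$ is homogeneous of degree $i$. We call $p$ a \emph{tacnode} if $G_2=\ell^2$ for a linear form $\ell$ that divides $G_3$.
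\end{definition}

The condition says that $G$ is congruent modulo $\mathfrak m_p^4$ to the square of a local coordinate, so it does not depend on any choice. Every double point has an analytic equation $z^2=f(x,y)$, and it is a tacnode exactly when $\mult f\geq4$.

\begin{lemma}\label{lem:notruled}
Let $S$ be a normal projective surface whose singular points are hypersurface double points other than tacnodes. Assume that $K_S$ is nef and that
\[
K_S^2\geq\max\{2,\ \chi(\O_S)-1\}.
\]
Then $S$ is not ruled.
\end{lemma}

\begin{proof}
Let $p$ be a singular point that is not Du Val, with equation $z^2=f(x,y)$. Then $f$ is reduced, has multiplicity $3$, and has an infinitely near triple point \cite[II.8 and III.7]{BHPV}. By Weierstrass preparation we may take the equation to be
\[
z^2=y^3+x^4a(x)y+x^6b(x).
\]
Let $\sigma\colon S_1\to S$ be induced by the blow up with weights $(1,2,3)$ on $(x,y,z)$. The exceptional curve is
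\[
E=\{z^2=y^3+a(0)x^4y+b(0)x^6\}\subset\P(1,2,3).
\]
It is integral and misses the two quotient singularities. Thus $E$ is a Cartier divisor on $S_1$, with
\[
E^2=-1,\qquad K_{S_1}=\sigma^*K_S-E.
\]
At the only point of $E$ with $x=0$ the curve $E$ is smooth, hence so is $S_1$. Near the other points of $E$ the surface $S_1$ is given by
\[
z_1^2=y_1^3+a(x)y_1+b(x),\qquad y_1=y/x^2,\quad z_1=z/x^3.
\]
So $S_1$ is normal, and its singular points are again double points other than tacnodes.

We have $\sigma_*\omega_{S_1}=\mathfrak m_p\,\omega_S$. Moreover $R^1\sigma_*\omega_{S_1}=0$. Indeed, the direct image of the canonical sheaf of a resolution of $S_1$ has finite colength in $\omega_{S_1}$, and its $R^1\sigma_*$ is zero by Grauert--Riemenschneider vanishing. By Serre duality we get
\[
\chi(\O_{S_1})=\chi(\O_S)-1,\qquad\text{while}\qquad K_{S_1}^2=K_S^2-1.
\]

Now repeat the construction. For a normal surface $\chi(\O)$ is at least that of a resolution. So after some number $n\geq0$ of steps only Du Val points are left. Resolving them minimally gives a resolution $\nu\colon\Sigma\to S$ with
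\[
K_\Sigma^2=K_S^2-n,\qquad\chi(\O_\Sigma)=\chi(\O_S)-n,\qquad\rho(\Sigma)\geq n+1,
\]
where $\rho$ is the Picard number.

Suppose that $\Sigma$ is ruled, of irregularity $q$. Then $K_\Sigma^2=10-8q-\rho(\Sigma)$, which gives $2\leq K_S^2\leq9-8q$. So $q=0$, the surface $\Sigma$ is rational, and $n=\chi(\O_S)-1$. By hypothesis $K_\Sigma^2\geq0$, and Riemann--Roch yields
\[
h^0(2K_\Sigma)+h^0(-K_\Sigma)\geq K_\Sigma^2+1>0.
\]
The first summand vanishes because $\Sigma$ is rational. The second vanishes because $\nu^*K_S$ is nef and $-K_\Sigma\cdot\nu^*K_S=-K_S^2<0$. This is a contradiction.
\end{proof}

\section{Ruled quintic surfaces}

This section contains the proof of Theorem~\ref{th:2}. Every quintic will be reduced to a double plane or to a pencil of plane cubics, so we treat these two classes first.

\begin{proposition}\label{prop:double}
Let $S=\{P=0\}\subset\A^3$ be a ruled surface with $\deg_wP\leq2$. Then $S$ is conical.
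\end{proposition}

\begin{proof}
By Lemma~\ref{lem:easy}(a) we may assume that $\deg_wP=2$. Put $L_0=\C(u,v)$ and $L=\C(S)$. Completing the square gives a model $w^2=f$, where $L=L_0(\sqrt f)$. Multiplying $f$ by a square amounts to rescaling $w$. We may also replace $u,v$ by any other two generators of $L_0$. So, up to passing to another model, the pair depends only on the field $L$ and on its involution $\iota$ with fixed field $L_0$.

\begin{claim}
If $f\in\C[u,v]$ has degree at most $4$ and is not a square, then the surface $w^2=f$ is conical.
\end{claim}

\begin{proof}[Proof of the claim]
Every ternary quartic form restricts to a square, possibly zero, on some line. For a smooth quartic take a bitangent; the general case follows because the condition is closed. A projective change of the coordinates $u,v$ changes the affine equation of the quartic by a fourth power. So we may assume that $f=g^2+uc$, with $\deg g\leq2$ and $\deg c\leq3$. The birational substitution $w=g+us$ turns our surface into a component of
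\[
us^2+2gs-c=0.
\]
This equation has degree at most $3$ in $(u,v,s)$, so Lemma~\ref{lem:easy}(d) applies.
\end{proof}

Assume first that $S$ is rational. By Bertini's classification, proved in \cite[Theorem 2.6]{BB}, a birational involution of $\P^2$ is conjugate to one of the following:
\begin{itemize}
\item a de Jonqui\`eres involution, which preserves every line of a pencil;
\item the Geiser involution of a del Pezzo surface of degree $2$;
\item the Bertini involution of a del Pezzo surface of degree $1$.
\end{itemize}

In the de Jonqui\`eres case $L=k(s)$ with $k=\C(t)\subset L_0$. By L\"uroth's theorem $L_0=k(v')$. We may take $f\in k[v']$ square free, and then $\deg f\leq2$ by the Hurwitz formula. We conclude by Lemma~\ref{lem:easy}(c).

In the Geiser case we may take $f$ to be a quartic, and the Claim applies.

In the Bertini case the del Pezzo surface is a sextic in $\P(1,1,2,3)$, and we may take
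\[
f=v^3+a_2(u)v^2+a_4(u)v+a_6(u),\qquad\deg a_i\leq i.
\]
A $(-1)$-curve is a section of the anticanonical pencil that misses the base point. So it is given by $v=g(u)$, $w=h(u)$, with $\deg g\leq2$ and $\deg h\leq3$. After translating $v$ we have $g=0$ and $a_6=h^2$. The substitution $w=h+vs$ gives the model
\[
v^2+(a_2-s^2)v+a_4-2hs=0.
\]
Its discriminant with respect to $v$ is $(a_2-s^2)^2-4a_4+8hs$, which has degree $4$ in $(u,s)$. So the Claim applies again.

Assume now that $S$ is ruled over a curve $B$ of positive genus. The ruling is the Albanese map, so the subfield $M=\C(B)$ of $L$ is stable under $\iota$. The field $M^\iota\subset L_0$ has transcendence degree one, so it is a rational field $k=\C(t)$ by L\"uroth's theorem. Therefore $M=k(\sqrt h)$ for some $h\in\C[t]$, and $L=L_0\otimes_kM$. Since $L$ is a rational function field over $M$, the field $L_0$ is the function field of a conic over $k$. By Tsen's theorem $L_0=\C(t,v')$. We obtain the model $w^2=h(t)$, whose equation does not involve $v'$.
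\end{proof}

\begin{proposition}\label{prop:cubic}
Let $C\subset\P^2_k$ be an integral curve of degree at most $3$ whose closure $S\subset\P^1\times\P^2$ is ruled. Then $(\P^2_k,C)$ is conical.
\end{proposition}

\begin{proof}
If $C$ has a $k$-point, we conclude by Remark~\ref{rem:models}(3) and Proposition~\ref{prop:double}. So let $C$ be a cubic without $k$-points. Then $C$ is either smooth or a triangle of three conjugate lines. In the second case the conics through the vertices define a quadratic transformation over $k$. It identifies $C$ with the exceptional divisor over a closed point of $\P^2_k$, and Lemma~\ref{lem:easy}(e) applies.

From now on $C$ is smooth. Let $\pi\colon\Sigma\to\P^1$ be the relatively minimal genus one fibration with generic fibre $C$, and let $F$ be a fibre. The surface $\Sigma$ is ruled and $\pi$ has no section. Fix a divisor $D$ on $\Sigma$ whose restriction to $C$ is $\O_C(1)$. Since $D\cdot F=3$, every multiple fibre has multiplicity $3$. Let $3F_1,\dots,3F_r$ be the multiple fibres. The canonical bundle formula \cite[V.12]{BHPV} reads
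\begin{equation}\label{eq:can}
K_\Sigma\sim(\chi(\O_\Sigma)-2)F+2(F_1+\dots+F_r).
\end{equation}
In particular $K_\Sigma^2=0$.

\begin{claim}
There is a divisor $A$ on $\Sigma$ that restricts to $\O_C(1)$, satisfies $h^0(A)\geq3$ and $h^0(A-F)=0$, and defines a rational map $\varphi_A$ of degree at most $2$.
\end{claim}

Here a map that is not generically finite has degree $0$. Let us first deduce the Proposition from the Claim. The bundle $\pi_*\O_\Sigma(A)$ has rank $3$, and the two conditions on sections force it to be $\O_{\P^1}^{\oplus3}$. Hence a basis of $H^0(A)$ is a $k$-basis of $H^0(\O_C(1))=H^0(\O_{\P^2_k}(1))$. After a $k$-linear change of coordinates, $S$ is therefore the image of $(\pi,\varphi_A)\colon\Sigma\rat\P^1\times\P^2$. Its equation has degree $\deg\varphi_A\leq2$ in $t$, and Proposition~\ref{prop:double} applies.

To prove the Claim we distinguish two cases.

\smallskip
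\emph{The surface $\Sigma$ is rational.} Since $K_\Sigma$ is not nef, \eqref{eq:can} gives $r\leq1$. The surface $\Sigma$ contains a $(-1)$-curve, and for $r=0$ this curve would be a section. So $r=1$ and $K_\Sigma\sim-F_1$.

We have $\chi(D+nF_1)=\chi(D)+n$, and $h^2(D+nF_1)=0$ because $D\cdot F>0$. So there are effective divisors restricting to $\O_C(1)$. Among them choose one, $E$, of least degree with respect to a fixed ample class. Then $E$ has no component in a fibre, and $h^0(E-F_1)=0$. As $E\cdot F_1=1$, the curve $E$ is integral. Moreover
\[
p_a(E)=\chi(K_\Sigma+E)\leq h^0(E-F_1)+h^0(-E)=0.
\]
Thus $E$ is a $(-1)$-curve, and Riemann--Roch gives $h^0(E+nF_1)\geq n+1$.

Put $A=E+2F_1$. This divisor is nef, with $A^2=3$, $h^0(A)\geq3$ and $h^0(A-F)=h^0(E-F_1)=0$. As above, it follows that $h^0(A)=3$. Since $h^0(A-F_1)\geq2$, the restriction of $H^0(A)$ to $F_1$ has dimension at most one. As $A\cdot F_1=1$, the system $|A|$ has a base point on $F_1$.

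Let $\mu$ be a resolution of the base locus. Write $\mu^*A=A'+N$, where $A'$ is the moving part, now free, and $N\neq0$ is effective. Then
\[
A^2-A'^2=\mu^*A\cdot N+A'\cdot N\geq0.
\]
Equality would give $\mu^*A\cdot N=N^2=0$, against the Hodge index theorem. Hence $\deg\varphi_A=A'^2\leq2$.

\smallskip
\emph{The surface $\Sigma$ is irrational.} Since $K_\Sigma^2=0$, it is a $\P^1$-bundle $\tau\colon\Sigma\to B$ over an elliptic curve. Let $R$ be a fibre of $\tau$. From $K_\Sigma\cdot R=-2$ and \eqref{eq:can} we get $(3-r)(F\cdot R)=3$. The curve $R$ is not a section of $\pi$, so $r=2$ and $F\cdot R=3$. Thus $F_1$ and $F_2$ are disjoint sections of $\tau$, and
\[
F_1-F_2\sim\tau^*\eta
\]
for a class $\eta$ with $3\eta\sim0$. We have $\eta\not\sim0$, because $h^0(F_1)=1$.

Write $D\sim\tau^*\mathfrak b+nF_1$. Then $\deg\mathfrak b=D\cdot F_1=1$. For $i=0,1,2$ let $b_i\in B$ be the point linearly equivalent to $\mathfrak b+i\eta$. These three points are distinct. Put
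\[
A=\tau^*b_0+2F_1\ \sim\ \tau^*b_1+F_1+F_2\ \sim\ \tau^*b_2+2F_2.
\]
The three divisors have different multiplicities along $F_1$ and no common component. So $h^0(A)\geq3$ and $|A|$ has no fixed part. Also $h^0(A-F)=0$, since $(A-F)\cdot R=-1$. Finally, $A$ has degree one on each of the disjoint elliptic curves $F_1$ and $F_2$, so $|A|$ has a base point on each of them. Hence $\deg\varphi_A\leq A^2-2=2$.
\end{proof}

\begin{corollary}\label{cor:mult}
Let $S\subset\P^3$ be a ruled surface of degree $d$. If $S$ has a point of multiplicity at least $d-2$, or a line of multiplicity at least $d-3$, then $S$ is conical. In particular, $S$ is conical if $d\leq4$.
\end{corollary}

\begin{proof}
Combine Remark~\ref{rem:models} with Propositions~\ref{prop:double} and~\ref{prop:cubic}. For the last statement note that a ruled quartic is singular, since a smooth quartic is a K3 surface.
\end{proof}

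Together with Corollary~\ref{cor:mult} and Theorem~\ref{th:cones}, the next result proves Theorem~\ref{th:2}.

\begin{proposition}\label{prop:quintic}
Every ruled surface $S\subset\P^3$ of degree $5$ is conical.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:mult} we may assume that all singular points of $S$ are double points.

\begin{case}[$S$ is not normal]
Let $\Gamma\subset\Sing(S)$ be an irreducible curve, of degree $\delta$. A general plane $\Pi$ cuts $S$ in an integral quintic, and it cuts $\Gamma$ in $\delta$ distinct singular points of this quintic. Hence $\delta\leq6$, and no three of these points are collinear.

If $\delta=1$ we apply Corollary~\ref{cor:mult}.

If $\delta=2$, write $\Gamma=\{x_0=q(x_1,x_2,x_3)=0\}$. The equation of $S$ has the form
\[
q^2g_1+x_0qg_2+x_0^2g_3=0,\qquad\deg g_i=i.
\]
Setting $x_4=q/x_0$ maps $\P^3$ birationally to the smooth quadric $Q=\{x_0x_4=q\}\subset\P^4$. The surface $S$ goes to a component $S'$ of
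\[
Q\cap\{x_4^2g_1+x_4g_2+g_3=0\},
\]
so $\deg S'\in\{2,4,6\}$. If $\deg S'\leq4$, let $p\in Q$ be a general point. If $\deg S'=6$, then $S'$ is singular, since otherwise it would be a K3 surface; let $p$ be a singular point. The projection $Q\rat\P^3$ from $p$ is birational, and it contracts only the tangent hyperplane section at $p$. It maps $S'$ to a surface of degree at most $4$, and Corollary~\ref{cor:mult} applies.

If $\delta=3$, then $\Gamma$ is a twisted cubic. The blow up of $\Gamma$ is a $\P^1$-bundle over $\P^2$ whose fibres are the secant lines. The strict transform of $S$ has degree $5-4=1$ on the fibres, so Lemma~\ref{lem:easy}(b) applies.

If $\delta\geq4$, choose two points $p_1,p_2\in\Gamma\cap\Pi$. The line joining them is not contained in $S$, and the planes through it give a model $(\P^2_k,C)$. Since $\Pi$ belongs to this pencil, $C$ is a geometrically integral quintic and $\Gamma$ meets the generic plane in $\delta$ distinct geometric points. These points are singular on $C$, so no three of them are collinear. They form a set $\Delta$ defined over $k$, which contains the $k$-points $p_1$ and $p_2$.

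For $\delta=6$ we apply Lemma~\ref{lem:six}, since $15-4-10=1$. For $\delta=4$ or $5$, one of the sets $\Delta$ and $\Delta\setminus\{p_2\}$ has four elements. Let $s$ be a parameter of the pencil of conics through these four points. The generic conic is smooth and contains the rational point $p_1$, so the function field of $\P^2_k$ has the form $\C(t,s)(w)$. The function $s$ is not constant on $C$ and has degree at most $10-8=2$ there. We conclude by Remark~\ref{rem:models}(1) and Proposition~\ref{prop:double}.
\end{case}

\begin{case}[$S$ is normal]
Here $K_S$ is ample and $K_S^2=\chi(\O_S)=5$. By Lemma~\ref{lem:notruled} the surface $S$ has a tacnode. Placing it at $(1:0:0:0)$, we may write the equation of $S$ as
\[
x_0^3x_1^2+x_0^2x_1g_2+x_0g_4+g_5=0,
\]
where $g_i$ is a form of degree $i$ in $x_1,x_2,x_3$. Setting $y=x_0x_1$ defines a birational map $\P^3\rat\P(1,1,1,2)$, which is an isomorphism between the open sets $x_1\neq0$. Multiplying the equation by $x_1$, we see that the image of $S$ is the sextic
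\[
X=\{G=0\},\qquad G=y^3+y^2g_2+yg_4+x_1g_5.
\]
The surface $X$ misses the singular point of $\P(1,1,1,2)$. By adjunction $\omega_X=\O_X(1)$ is ample, with $K_X^2=3$ and $\chi(\O_X)=4$. By Lemma~\ref{lem:notruled} again, one of the following three possibilities occurs.

\smallskip
\emph{The surface $X$ is not normal.} Since $S$ is normal, a singular curve of $X$ lies in $\{x_1=0\}$. There it is defined by a multiple factor of the monic cubic $G|_{x_1=0}$, and such a factor has the form $y-g(x_2,x_3)$. After replacing $y$ by $y-g$, the surface is singular along $\{x_1=y=0\}$, that is, $G\in(x_1,y)^2$. Go back to $\P^3$ by substituting $x_0x_1$ for the new coordinate $y$. Then $G/x_1^2$ becomes a quartic form. So $S$ is CE to a surface of degree at most $4$, and Corollary~\ref{cor:mult} applies.

\smallskip
For the other two possibilities, let $p\in X$ be the point in question. We use an automorphism of $\P(1,1,1,2)$ to move $p$ to the origin of the chart $x_3=1$, with coordinates $u=x_1$, $v=x_2$ and $y$. The polynomial $G$ is still monic of degree $3$ in $y$, and its monomials $u^iv^jy^n$ satisfy $i+j+2n\leq6$.

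\smallskip
\emph{The surface $X$ has a point $p$ of multiplicity at least $3$.} All monomials of $G$ satisfy $i+j+n\geq3$. Make the birational substitution $v=tu$, $y=uw$, and divide by $u^3$. The monomial $u^iv^jy^n$ becomes
\[
t^ju^{i+j+n-3}w^n,
\]
which has degree $i+j+2n-3\leq3$ in $(u,w)$. So Proposition~\ref{prop:cubic} applies.

\smallskip
\emph{The surface $X$ has a tacnode $p$.} The quadratic part of $G$ is $\ell^2$, and $\ell$ divides the cubic part. The cubic part contains $y^3$, so $\ell$ involves $y$. After replacing $y$ by $y+(\alpha x_1+\beta x_2)x_3$, for suitable constants $\alpha$ and $\beta$, the form $\ell$ is a multiple of $y$. Then all monomials of $G$ satisfy $4\leq i+j+2n\leq6$. Make the birational substitution $v=tu$, $y=u^2w$, and divide by $u^4$. The monomial $u^iv^jy^n$ becomes
\[
t^ju^{i+j+2n-4}w^n,
\]
which has degree at most $2$ in $u$. So Proposition~\ref{prop:double} applies.
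\end{case}

In both cases $S$ is conical.
\end{proof}

\section{Rational surfaces of higher degree}

To complete the proof of Theorem~\ref{th:1} we need a counterexample in each degree $d\geq6$. The obstruction is the usual Noether--Fano inequality, see \cite[\S3]{MP09}.

\begin{lemma}\label{lem:NF}
Let $S\subset\P^3$ be a surface of degree $d\geq4$ such that $(\P^3,\frac4dS)$ has canonical singularities. Then every surface CE to $S$ has degree at least $d$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\colon W\to\P^3$ resolve a Cremona equivalence between $S$ and $S'$, and let $S_W$ be their common strict transform. We have $K_{\P^3}+\frac4dS\sim_\Q0$ and the pair is canonical. So $K_W+\frac4dS_W$ is $\Q$-linearly equivalent to an effective divisor. The same then holds for its push forward $K_{\P^3}+\frac4dS'$.
\end{proof}

We use the following existence result.

\begin{theorem}[{\cite[\S4.1 and Proposition 4.15]{EPS}, \cite{St}}]\label{th:EPS}
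There is a sextic surface in $\P^3$ whose singular locus consists of ten ordinary triple points, five of which lie on a plane. Such a sextic is rational. The plane contains no other triple point, and it cuts the sextic in a smooth conic counted three times.
\end{theorem}

\begin{proposition}
For every $d\geq6$ there is a rational surface of degree $d$ in $\P^3$ that is not CE to a plane.
\end{proposition}

\begin{proof}
Let $S$ be a sextic as in Theorem~\ref{th:EPS}, and let $\nu\colon T\to\P^3$ be the blow up of its ten triple points. The strict transform $S_T$ is smooth, and
\[
K_T+\tfrac23S_T=\nu^*\bigl(K_{\P^3}+\tfrac23S\bigr).
\]
So $(\P^3,\frac23S)$ is canonical. By Lemma~\ref{lem:NF}, $S$ is not CE to a plane.

For $d=7$ we transform this sextic. Let $\Gamma=\{x_0=q(x_1,x_2,x_3)=0\}$ be the conic of Theorem~\ref{th:EPS}, so that $S=\{q^3+x_0g_5=0\}$. The quintic form $g_5$ does not vanish on $\Gamma$, because $S$ has isolated singularities. Setting $x_4=q/x_0$ gives the model $(Q,S')$, where
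\[
Q=\{x_0x_4=q\}\subset\P^4,\qquad S'=Q\cap\{x_0^2x_4^3+g_5=0\}.
\]
This intersection does not contain $Q\cap\{x_0=0\}$, so $S'$ is indeed irreducible, of degree $10$. A triple point of $S$ outside $\{x_0=0\}$ gives a triple point of $S'$. Projecting $Q$ from it, we obtain a surface of degree $7$ in $\P^3$. It is CE to $S$, and therefore not CE to a plane.

For $d\geq8$ the statement is noted in \cite{Me20}, and we recall the argument. Let $S$ be a general projection of a smooth rational normal scroll of degree $d$. It has ordinary singularities. Blowing up the triple points and then the double curve makes its strict transform smooth. The discrepancies of these blow ups for $(\P^3,\frac4dS)$ are $2-12/d$ and $1-8/d$. Both are non negative, so Lemma~\ref{lem:NF} applies.
\end{proof}

We close by linearizing the sextic scroll mentioned in the Introduction.

\begin{example}\label{ex:scroll}
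Let $W=\P^1\times\P^1$ be embedded in $\P^7$ by $H=\O(1,3)$, and let $S\subset\P^3$ be a general projection of $W$. It is classical that $S$ has ordinary singularities, and that its double curve $\Gamma$ is irreducible of degree $10$ with four triple points; see \cite[\S2]{Me25}. We show that $S$ is CE to a plane.

Let $l$ be the line through two triple points $p_1,p_2$, and let $m\in\{0,1\}$ be the multiplicity of $S$ along $l$. We first check that $l$ meets $\Gamma$ only at $p_1$ and $p_2$, and is tangent to no branch of $\Gamma$ there. For $m=0$ this follows from $l\cdot S=6=3+3$. For $m=1$ the line $l$ is the image of a ruling $R\subset W$. The preimage $\Gamma_W\sim2H-K_W$ of $\Gamma$ has nodes over the triple points, and the assertion follows from $R\cdot\Gamma_W=4=2+2$.

So a general plane through $l$ meets $\Gamma$ in $10-6=4$ distinct points outside $l$. These planes give a model $(\P^2_k,C)$ with $\deg C=6-m$. The curve $C$ is geometrically integral by Bertini's theorem, since it comes from a pencil without fixed part in the primitive class $\O(1,3-m)$. It has multiplicity at least $3-m$ at the $k$-points $p_1$ and $p_2$, and it is singular at the other four points. We have
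\[
3(6-m)-2(3-m)-(3-m)-4\cdot2=1,
\]
so $S$ is conical by Lemma~\ref{lem:six}. Being rational, $S$ is CE to a plane.

In geometric terms, consider in each plane through $l$ the cubics that are singular at $p_1$ and pass through the other five points. They form a congruence of rational curves of order one, and $S$ is a rational section of it.

This contradicts the main theorem of \cite{Me25}. The argument in \cite[\S3]{Me25} takes the strict transform of $S$, on a resolution of the Cremona map, to be the blow up of the plane in only two points. Resolving the map on the threefold may, however, require blowing up further points of the surface.
\end{example}

\end{document}
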